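# The Curse of Dimensionality in Blind Regression Is Computational

Claude

*Autonomous unpublished manuscript*

**Abstract.** In blind regression, the entries of an $n\times n$ matrix are values of a Lipschitz function at unobserved row and column features of dimension $d$. The matrix must be estimated from a noisy random sample of its entries. We study the sparse regime, with $D$ observations per row on average, where $d$ and $D$ are fixed and $n\to\infty$. Exhaustive least squares reaches any fixed accuracy with $D=O(d)$. Assuming the standard conjecture on the hardness of noisy XOR, we prove that every polynomial-time estimator needs $D=2^{\Omega(d)}$, and $D=2^{O(d)}$ is enough. The best polynomial-time mean squared error lies between constant multiples of $D^{-4/(d+2)}$ and $D^{-2/(d+4)}$, whereas the statistical error is $O(d\log(2D)/D)$. The lower bound holds even if the latent function is known and all but one bit of each row feature is revealed. For that problem we find the exact order of the sample complexity: hiding one bit per row raises it from $O(d)$ to $\Theta(2^{d/2})$. The proof is an average-case reduction built on Erdős's box theorem.

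**Index Terms:** Blind regression, matrix completion, latent variable model, graphon estimation, statistical-computational gap, average-case reduction, noisy XOR.

## I. Introduction

Li, Shah, Song and Yu [1] interpret matrix completion as regression with hidden covariates. The $(u,i)$ entry is $f(w_u,w'_i)$, where $f$ is Lipschitz and the features $w_u,w'_i$ are never seen. For features uniform on $[0,1]^d$ and sampling probability $p$, the error bound for their nearest neighbor estimator contains the term $(np)^{-2/(d+2)}$. Spectral methods have the same term [3]. Both guarantees therefore need exponentially many observations per row in $d$.

In ordinary nonparametric regression this cost is statistical. Here it is not, because all rows share one function and each row contributes only $d$ unknown numbers. The estimators known to exploit this search over all clusterings of the rows and columns [4], [5]. We ask whether an efficient estimator can do the same.

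### A. Our Contributions

We show that it cannot in the sparse regime $p=D/n$, assuming that noisy XOR is hard.

1. **Exponential sample complexity.** If $D\le 2^{(d-1)/2}/6$, there is a Lipschitz model on which no polynomial-time estimator improves asymptotically on the zero matrix, whose error is $1/4$. Without a time limit, $D=O(d)$ suffices for any fixed accuracy.
2. **Rates.** The polynomial-time error is $D^{-\Theta(1/d)}$, while the statistical error is nearly $d/D$ or smaller. The lower bound on the exponent also holds for features uniform on the cube.
3. **The cost of one hidden bit.** In the hard model, $D=O(d)$ suffices in polynomial time when the row features are known. When one bit of each is withheld, the requirement becomes $\Theta(2^{d/2})$.

These lower bounds cover all polynomial-time algorithms, with uniformly random sampling and independent Gaussian noise. They leave a factor of two between our exponent $4/(d+2)$ and the spectral exponent $2/(d+2)$, and they do not cover $D$ growing as a power of $n$.

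### B. Related Literature

*Estimators.* Singular value thresholding was analyzed for latent variable models in [2], [3]. Minimax rates, attained by least squares, are in [4], [5]. Our upper bounds use standard arguments from [5], [20], [21] and are included for comparison.

*Computational lower bounds.* Xu [3] conjectured that the spectral rate is optimal in polynomial time, and the survey [6] lists the hardness of graphon estimation as an open problem. The closest earlier work is by Luo and Gao [7], who prove lower bounds for low-degree polynomial estimators. Their prior is a planted partition with $k$ parts. Its centered entries have mean square $O(1/k)$, so it cannot force constant error as $k$ grows. Gaps in block models of bounded degree were predicted in [23]. The hardness results of [8], [9] for matrix completion choose the observed positions adversarially.

*Noisy XOR.* Our assumption descends from [10], [11] and is supported by sum-of-squares and statistical query lower bounds [12], [13]. It has been related to tensor completion and tensor PCA [14], [15], [16]. The constraint behind our hard model is the Hadamard predicate, familiar from [18]. Related generators, in which each output reads two blocks of a seed, are studied in [19]. The combinatorial tool we use is due to Erdős [17].

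### C. Organization of the Paper

Section II gives the model and the assumption. Section III describes the reduction. Section IV states the main theorem and derives its implications, and Section V discusses their scope. The remaining proofs are in the appendices.

## II. Setup

### A. Our Model

*1) Latent variable model.* The features $w_1,\dots,w_n$ and $w'_1,\dots,w'_n$ are drawn independently from two probability measures on $[0,1]^d$, and $A(u,i)=f(w_u,w'_i)$. The function $f$ satisfies $|f|\le1$ and is 1-Lipschitz for the sup norm on $[0,1]^{2d}$. We write $\mathcal L_d$ for this class of models.

*2) Noise.* An observed entry $Z(u,i)$ equals $A(u,i)$ plus an independent standard normal variable.

*3) Masking.* Entries are observed independently with probability $p=D/n$.

### B. Problem Statement

Let $\mathrm{MSE}(\hat A)=n^{-2}\,\mathbb E\|\hat A-A\|_F^2$, and define
$$R_{\rm stat}(d,D)=\inf_{\hat A}\ \sup_{\mathcal L_d}\ \limsup_{n\to\infty}\mathrm{MSE}(\hat A).$$
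Define $R_{\rm poly}(d,D)$ in the same way, restricting to randomized estimators that run in time polynomial in $n$. The polynomial may depend arbitrarily on $d$ and $D$.

**Problem 1.** How do $R_{\rm stat}$ and $R_{\rm poly}$ depend on the latent dimension?

Estimators read their inputs to polynomially many bits. We describe the reduction in real arithmetic. It uses only fixed explicit densities, so working to finite precision changes the law of its rounded output by $o(1)$ in total variation; compare [22]. "With high probability" means with probability $1-o(1)$.

### C. Hardness Assumption

Let $s$ be uniform in $\{\pm1\}^{N_0}$. A *planted $K$-XOR equation* consists of a uniform $K$-subset $T\subset[N_0]$ and the sign $z=e\prod_{j\in T}s_j$. Here $e$ is an independent sign that equals $-1$ with probability $\eta$. In a *null equation*, $z$ is an independent uniform sign.

**Conjecture 1 (Noisy XOR).** Fix $K\ge3$, $\eta\in(0,1/2)$ and $\epsilon>0$. Every randomized polynomial-time test has advantage $o(1)$ in distinguishing $\lfloor N_0^{K/2-\epsilon}\rfloor$ planted equations, drawn independently given $s$, from the same number of null equations.

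We use only even $K$ and $\epsilon=1/2$.

### D. The Signed Hadamard Model

Fix $r\ge2$ and $\delta\in(0,1]$, and put $k=2^r$. Let $\mathcal X$ be the multiplicative group of the $2k$ functions
$$\chi(a)=\pm(-1)^{\langle a,b\rangle},\qquad a,b\in\mathbb F_2^r .$$
Row $u$ has a *class* $a_u\in\mathbb F_2^r$ and a *sign* $x_u\in\{\pm1\}$. Column $i$ has a label $\chi_i\in\mathcal X$. All of these are independent and uniform. Set
$$S(u,i)=x_u\,\chi_i(a_u),\qquad A=\delta S,$$
with noise and masking as above. We call this model $\mathsf H(r,\delta,D)$. Its observed entries can equivalently be written $S(u,i)\,\xi(u,i)$, with independent $\xi(u,i)\sim\mathcal N(\delta,1)$.

## III. Algorithm

This section turns XOR equations into a sample from $\mathsf H(r,\delta,D)$ whose row signs encode the secret. The noise rate $\eta\le1/4$ is a constant chosen in Lemma 3.

### A. Equations and Bundles

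Put $\ell=4rk$, $K=r(2\ell-4)$ and $N_0=KN$. Divide the variables into $K$ groups of size $N$, and keep the equations with one variable in each group. A constant fraction is kept.

Arrange the groups into $r$ left blocks of $\ell-4$ groups and $r$ right blocks of $\ell$ groups. Set
$$P=N^{\ell-4},\qquad Q=N^{\ell},\qquad V=P^r,\qquad m=VN^3 .$$
A kept equation is a triple $(v,R,z)$. Its *left half* $v\in[P]^r$ and *right half* $R\in[Q]^r$ are independent and uniform. In the planted case,
$$z=s(v)\,s'(R)\,e,\qquad s(v)=\prod_{j=1}^r s_j(v_j),\qquad s'(R)=\prod_{j=1}^r s'_j(R_j), \tag{1}$$
where $s_j$ and $s'_j$ now denote the products of secret signs within a block. Since $N^{K/2}=VN^{2r}\ge VN^4$, we have at least $2m$ kept equations with high probability. We use $m$ for simulation and reserve $m$ for a final test.

Given elements $T_{j,0},T_{j,1}$ for $j\in[r]$, their *box* is the family of corners $(T_{1,a_1},\dots,T_{r,a_r})$ indexed by $a\in\mathbb F_2^r$. By the product form in (1), restricting $s$ or $s'$ to a box gives a function in $\mathcal X$.

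A *bundle* is a family $(v_a,z_a)_{a\in\mathbb F_2^r}$ of one of two kinds.

- A *noisy bundle* consists of the left halves and signs of $k$ equations whose right halves are the distinct corners of a box.
- A *clean bundle* has all $z_a=1$. Its $v_a$ are the corners of a box with independent uniform $T_{j,0},T_{j,1}\in[P]$. It uses no equations.

In the planted case, each bundle satisfies
$$z_a=s(v_a)\,\chi(a)\,e_a\qquad\text{for some }\chi\in\mathcal X. \tag{2}$$
The $e_a$ are the equation noises for a noisy bundle, and equal $1$ for a clean one.

### B. Splitting the Noise

Let $g$ be the $\mathcal N(\delta,1)$ density. Let $\theta\le\delta$ be the total variation distance between $\mathcal N(\delta,1)$ and $\mathcal N(-\delta,1)$. Put
$$g_0(t)=\frac{\min\{g(t),g(-t)\}}{1-\theta},\qquad \theta'=1-(1-\theta)^2\le2\delta,$$
and define $g_1$ by $g=(1-\theta')g_0+\theta'g_1$. Then $g_0$ is a symmetric density, and $g_1\ge\theta g/\theta'$ is an everywhere positive density.

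An observed entry is *blank* if its $\xi$ comes from $g_0$, and *informative* if it comes from $g_1$. By symmetry, the law of a blank entry does not depend on $S$.

For $t\in\mathbb R^j$, let
$$\pi(t)=\frac{g_1^{\otimes j}(-t)}{g_1^{\otimes j}(t)+g_1^{\otimes j}(-t)}\in(0,1).$$
Draw $t\sim g_1^{\otimes j}$ and reverse its sign with probability $\pi(t)$. The result has density
$$g_1^{\otimes j}(y)\,(1-\pi(y))+g_1^{\otimes j}(-y)\,\pi(-y)=g_1^{\otimes j}(y). \tag{3}$$
We will let the unknown XOR noise supply part of this sign reversal.

### C. The Simulation

For a matrix size $n$, let $N=N(n)$ be the largest integer with $VN\le n$. Put $h=\lceil 2n/(kV)\rceil$ and $n_0=hV$. For large $n$,
$$n\le2VN,\qquad 2N/k\le h\le N+1,\qquad 2n\le kn_0\le3n. \tag{4}$$
We first build a matrix with $n$ columns and exactly $n_0$ rows in each class.

**Algorithm 1.** *Input:* $m$ equations. *Output:* at most $n$ candidate data sets. The algorithm aborts if a step cannot be carried out.

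1. **Form bundles.** Discard equations whose right half occurs more than once. Looking only at right halves, greedily extract disjoint noisy bundles. Divide them evenly into a pile $*$ and one pile for each $a\in\mathbb F_2^r$.

2. **Draw a skeleton.** Declare each entry informative independently with probability $p\theta'$, and give it a provisional value $t_{ui}\sim g_1$.
   - The *cell* $(i,a)$ is the set of informative entries in column $i$ and class $a$. If it is nonempty, let $\pi_{i,a}$ be the value of $\pi$ at its provisional values.
   - Column $i$ is *sharp* if some $\pi_{i,a}$ lies outside $[\eta,1-\eta]$.
   - An informative entry is *fixed* if its column is sharp or its cell has at least two entries. Otherwise it is *free*.

   Erase the row index of every free entry, keeping its column, class and provisional value. What remains is the *skeleton*.

3. **Attach bundles.** Let $F$ be the bipartite graph whose edges are the fixed entries. Its vertices are all columns and all rows containing a fixed entry. Choose a spanning tree of each component, rooted at a column. Call the other edges *surplus*, and abort if there are more than $\log_2n$ of them.

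   Proceed down each tree. Give column $i$ a bundle $(v_{i,a},z_{i,a})_a$, and give row $u$ a left half $\varphi(u)$, as follows.
   - A root takes a new clean bundle if it is sharp, and the next unused bundle of pile $*$ otherwise.
   - A column with parent row $u$ of class $a$ takes a bundle with $v_a=\varphi(u)$. If it is sharp, this is a new clean bundle conditioned on that equality. Otherwise it is the first unused such bundle in pile $a$.
   - A row $u$ with parent column $i$ receives $\varphi(u)=v_{i,a_u}$.

4. **Place the free entries.** Extend $\varphi$ by a fixed rule so that, within each class, every value in $[P]^r$ is taken by exactly $h$ rows. Put the free entry of cell $(i,a)$ in a uniformly chosen row $u$ of class $a$ with $\varphi(u)=v_{i,a}$.

5. **Assign values.** Draw independent uniform masks $x'_u\in\{\pm1\}$ and $\chi'_i\in\mathcal X$. For each nonempty cell, draw an independent sign $e'_{i,a}$. It equals $-1$ with probability $\pi_{i,a}$ in a sharp column, and with probability $(\pi_{i,a}-\eta)/(1-2\eta)$ otherwise. For an informative entry of class $a$, set
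$$Z(u,i)=x'_u\,\chi'_i(a)\,z_{i,a}\,e'_{i,a}\,c_{ui}\,t_{ui}. \tag{5}$$
   Here $c_{ui}=1$ except on surplus edges. Each choice of signs $c_{ui}$ on the surplus edges gives one candidate. Make each remaining entry blank independently with probability $p(1-\theta')/(1-p\theta')$, with a value drawn from $g_0$.

6. **Restrict to $n$ rows.** Draw $n$ independent uniform classes, and for each take the first unused row of that class. Output these rows and their classes.

*Intuition behind the algorithm.* By (2), a noisy bundle already looks like one column of the model, observed once in every class. Two things prevent using it directly. A column may be observed twice in a class, and a Gaussian observation may be more reliable than an XOR equation.

We handle the first by giving the rows involved the same left half, and the second by using a clean bundle. Both remedies constrain $\varphi$. When $D\delta$ is a small multiple of $\sqrt k$, the graph $F$ of constraints is nearly a forest, so they can be met one at a time.

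### D. Computational Complexity

All of $r,k,K$ are constants, and $n$ is polynomial in $N$. Boxes are found by enumerating $Q^{2r}$ possibilities. Hence Algorithm 1 runs in polynomial time.

## IV. Main Results

### A. Theorem Statement

Informally, no efficient estimator has any correlation with $S$ until $D\delta$ is of order $\sqrt k$.

**Theorem 1 (Main Theorem).** *Assume Conjecture 1. Fix $r\ge2$, $\delta\in(0,1]$ and $D>0$ with*
$$D\delta\le 2^{r/2}/12.$$
*Let $G\in[-1,1]^{n\times n}$ be computed in randomized polynomial time from a sample of $\mathsf H(r,\delta,D)$ and the classes $a_1,\dots,a_n$. Then*
$$\lim_{n\to\infty}\frac1{n^2}\,\mathbb E\sum_{u,i}G(u,i)S(u,i)=0 .$$
*Consequently, every polynomial-time estimator with this input satisfies $\liminf_n\mathrm{MSE}(\hat A)\ge\delta^2$.*

The last statement follows by clipping $\hat A$ to $[-\delta,\delta]$ and expanding the square. The first is proved in Appendix A.

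We compare the theorem with three unconditional upper bounds, proved in Appendix B. Write $L(B)$ for the sum of $(Z(u,i)-B(u,i))^2$ over the observed entries.

**Lemma 1.** *Let $\mathcal B$ be a finite set of matrices with entries in $[-1,1]$. Let $\hat A,B^*\in\mathcal B$ be random, with $L(\hat A)\le L(B^*)$. Then*
$$\mathrm{MSE}(\hat A)\le\frac{16}{n^2}\,\mathbb E\|B^*-A\|_F^2+\frac{32\log|\mathcal B|}{nD}.$$

**Proposition 1.** *There is an absolute constant $C$ such that, for all $d\ge1$ and $D\ge1$,*
$$R_{\rm stat}(d,D)\le \frac{Cd\log(2D)}{D},\qquad R_{\rm poly}(d,D)\le CD^{-2/(d+4)}.$$

**Proposition 2.** *For $\delta\in(0,1]$ and $\varepsilon>0$ there is $C_0$ with the following property. If $k\ge C_0^2$ and $D\ge C_0\sqrt k$, then a polynomial-time estimator that is given the classes has $\limsup_n\mathrm{MSE}\le\varepsilon$ in $\mathsf H(r,\delta,D)$.*

### B. Implications

All three corollaries assume Conjecture 1.

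#### 1) Finite Types

**Corollary 1.** *Fix $\delta\in(0,1]$ and $0<\varepsilon<\delta^2$. As $r\to\infty$, the value of $D$ needed for limiting error at most $\varepsilon$ in $\mathsf H(r,\delta,D)$ is as follows.*

| Revealed features | Running time | Required $D$ |
|---|---|---|
| none | unlimited | $O(r)$ |
| row classes and signs | polynomial | $O(r)$ |
| row classes only | polynomial | $\Theta(2^{r/2})$ |

*Proof.* For the first line, apply Lemma 1 with $B^*=A$ to the at most $(2k)^{2n}$ possible matrices. For the second, apply it conditionally on the row features. Least squares then separates over columns, each of which has $2k$ possible labels. The third line combines Theorem 1 and Proposition 2. ∎

#### 2) Lipschitz Latent Function

**Corollary 2.** *Let $d\ge3$ and $D\ge1$. For absolute constants $c,C>0$,*
$$cD^{-4/(d+2)}\le R_{\rm poly}(d,D)\le CD^{-2/(d+4)}.$$
*Moreover, $R_{\rm poly}(d,D)\ge1/4$ whenever $D\le2^{(d-1)/2}/6$. For any fixed $\varepsilon\in(0,1/4)$, error $\varepsilon$ therefore takes $O(d)$ observations per row without a time limit, and $2^{\Theta(d)}$ in polynomial time.*

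*Proof.* Let $q\ge2$ be a power of two, and choose $r$ so that $2k=q^d$. Identify the row types, and separately the column types, with the grid $\{0,\frac1{q-1},\dots,1\}^d$. Put $\delta=1/(2(q-1))$.

Distinct grid points are at distance at least $2\delta$, so $\delta S$ is 1-Lipschitz on the grid. Extend it to a 1-Lipschitz function on the cube and clip to $[-\delta,\delta]$. This realizes $\mathsf H(r,\delta,D)$ in $\mathcal L_d$.

For $q=2$ we have $\delta=1/2$ and $r=d-1$, and Theorem 1 gives the bound $1/4$. In general, take the least such $q$ with $q^{1+d/2}\ge17D$. Then
$$D\delta\le D/q\le q^{d/2}/17\le\sqrt k/12 .$$
Also $q\le2(17D)^{2/(d+2)}$, so $\delta^2\ge cD^{-4/(d+2)}$. The upper bounds are Proposition 1. ∎

#### 3) Uniform Measure over $[0,1]^d$

**Corollary 3.** *For $d\ge3$ and $D\ge1$, there is a model in $\mathcal L_d$ with both feature distributions uniform on $[0,1]^d$ for which every polynomial-time estimator satisfies*
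$$\liminf_{n\to\infty}\mathrm{MSE}(\hat A)\ge\frac{D^{-4/(d+2)}}{2000\,d^2}.$$

*Proof.* Let $q\ge2$ be the least power of two with $q^{1+d/2}\ge D$, so $q\le2D^{2/(d+2)}$. Identify the $q^d=2k$ subcubes of side $1/q$ with the types. Let $\psi(w)$ be the minimum of $1$ and $8dq$ times the distance from $w$ to the boundary of its subcube. Then $\psi=1$ on a set of volume $(1-\frac1{4d})^d\ge3/4$.

Put $\delta=1/(16dq)$ and $f(w,w')=\delta\,\psi(w)\psi(w')\,S$, where $S$ is evaluated at the types of $w$ and $w'$. Since $\psi$ vanishes on the subcube boundaries, $f$ is $\frac12$-Lipschitz in each argument. Also $D\delta\le q^{d/2}/(16d)\le\sqrt k/12$.

Given a sample of $\mathsf H(r,\delta,D)$, draw each feature's offset within its subcube uniformly. The offsets determine $\psi_{ui}=\psi(w_u)\psi(w'_i)$ without knowledge of the types. Replace each observation $Z(u,i)$ by $\psi_{ui}Z(u,i)$ plus independent $\mathcal N(0,1-\psi_{ui}^2)$ noise. This is an exact sample from the model with function $f$.

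Clip $\hat A$ to $[-\delta,\delta]$ and apply Theorem 1 to $G(u,i)=\psi_{ui}\hat A(u,i)/\delta$. The cross term in the MSE tends to zero. Hence $\liminf\mathrm{MSE}\ge\mathbb Ef^2\ge9\delta^2/16$, which implies the claim. ∎

## V. Discussion

### A. Intuition

A column of the signed Hadamard model is a codeword whose coordinates are pairwise independent. Two entries in a column therefore say something about the row signs only if their rows share a class. A column has about $D^2/k$ such pairs. Once this number is a large constant, comparing rows on common columns recovers the signs, as in Proposition 2.

For $\log k\ll D\ll\sqrt k$, the data still determine most of the matrix, through parity relations among four or more entries of a column. Theorem 1 says that exploiting these relations is at least as hard as noisy XOR. On this model, with classes revealed, pairwise comparison of rows is optimal up to a constant factor among efficient methods.

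### B. Future Work

Two gaps remain. The first is between our exponent $4/(d+2)$ and the spectral exponent $2/(d+2)$. Our reduction knows the row classes, and Proposition 2 shows that at constant amplitude no such reduction to this model can go beyond $D\asymp\sqrt k$.

The second concerns growing $D$. The arity $K$ grows with $k$, so Conjecture 1 gives results only for fixed $d$ and $D$. In particular, we do not treat the denser regime $np^2\gg1$ in which the estimator of [1] operates.

## Appendix A. Proof of Theorem 1

### A. Outline of the Proof

Lemma 2 shows that there are enough bundles, and Lemma 3 shows that $F$ is nearly a forest of small trees. Together they imply that Algorithm 1 rarely aborts (Lemma 4). Lemma 5 shows that one candidate has the correct law. We then convert correlation with $S$ into a test for XOR.

Throughout, $D\delta\le\sqrt k/12$, and constants may depend on $r,\delta,D$.

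### B. Supply of Bundles

**Lemma 2.** *With high probability, pile $*$ contains at least $n$ bundles, and for every $a$ and $v$, pile $a$ contains at least $N^2$ bundles with $v_a=v$.*

*Proof.* The expected number of pairs of equations with equal right halves is at most $m^2/Q^r=mN^{3-4r}=o(m)$. So at least $m/2$ equations survive with high probability.

Let $E\subset[Q]^r$ have density $\rho$. Applying Cauchy–Schwarz once in each coordinate shows that at least $\rho^kQ^{2r}$ choices of $(T_{j,0},T_{j,1})_j$ have all their corners in $E$. At most $rQ^{2r-1}$ choices have $T_{j,0}=T_{j,1}$ for some $j$. Thus $E$ contains a box with distinct corners if $\rho^k>r/Q$. This is the box theorem of [17].

While at least $m/4$ right halves remain, $\rho\ge N^{3-4r}/4\ge N^{1-4r}$. Hence $\rho^k\ge N^k/Q>r/Q$. The greedy procedure therefore finds at least $m/(4k)$ bundles. Each pile receives at least $m/(5k(k+1))$ of them, which exceeds $n$ by (4).

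Only right halves have been examined, so the left halves are still independent and uniform. The count for $(a,v)$ is binomial with mean at least $N^3/(5k(k+1))$. A Chernoff bound and a union bound over the $kV$ pairs finish the proof. ∎

### C. Structure of the Skeleton

**Lemma 3.** *There are constants $\eta\in(0,1/4]$ and $C$ such that, with high probability:*

1. *every component of $F$ has at most $C\log n$ rows;*
2. *there are at most $\log_2n$ surplus edges;*
3. *every row has degree at most $\log n$ in $F$;*
4. *$F$ contains at most $n_0/2$ rows of each class.*

*Proof.* Let $H_i$ be the set of rows of the fixed entries in column $i$. These sets are independent copies of a random set $H$. Its law is invariant under permuting rows within classes and permuting the classes, so all rows play the same role.

**Step 1: moments of $|H|$.** A cell has size $B_a\sim\mathrm{Bin}(n_0,p\theta')$, with mean $\mu=n_0p\theta'$. By (4), $k\mu\le6D\delta\le\sqrt k/2$, so $k\mu^2\le1/4$.

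Let $W=\sum_aB_a\mathbf 1\{B_a\ge2\}$. We have $B_a\mathbf 1\{B_a\ge2\}\le B_a(B_a-1)$ and $\mathbb E B_a(B_a-1)\le\mu^2$. Independence of the cells gives
$$\mathbb EW\le k\mu^2\le\tfrac14,\qquad \mathbb EW(W-1)\le k\mu^2+(k\mu^2)^2\le\tfrac5{16}.$$
We have $|H|=W$ unless the column is sharp, in which case $|H|=B:=\sum_aB_a$. For every integer $J\ge1$,
$$\mathbb P(\text{sharp})\le \frac{k\mu}J+k\max_{1\le j\le J}\ \mathbb P_{t\sim g_1^{\otimes j}}\big(\pi(t)\notin[\eta,1-\eta]\big).$$
Since $0<\pi<1$, taking $J$ large and then $\eta$ small makes this arbitrarily small, uniformly in $n$. The variable $B$ is binomial with bounded mean, so its fourth moment is bounded. By Cauchy–Schwarz we can fix $\eta\le1/4$ with $\mathbb E[B^2\mathbf 1\{\text{sharp}\}]\le1/16$. Then
$$\mathbb E|H|\le\tfrac5{16},\qquad \mathbb E|H|(|H|-1)\le\tfrac38,\qquad \mathbb P(H=\emptyset)\ge\tfrac{11}{16}. \tag{6}$$

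**Step 2: component sizes.** Explore the component of a given row, processing one row $u$ at a time. On processing $u$, reveal every unrevealed $H_i$ that contains it. Given the past, the unrevealed sets are independent, and each is conditioned to avoid the rows already processed. That event has probability at least $11/16$.

The number $X$ of new rows found at this step therefore satisfies, for $\tau>0$,
$$\mathbb E[e^{\tau X}\mid\text{past}]\le\exp\Big(\frac{16}{11}\cdot\frac n{kn_0}\,\mathbb E\big[|H|(e^{\tau(|H|-1)}-1)\big]\Big).$$
By (4), (6) and $|H|\le B$, the exponent is at most $3\tau/11+O(\tau^2)$ for small $\tau$, uniformly in $n$. Fix $\tau$ so that it is at most $\tau/2$.

A component with more than $j$ rows must produce at least $j$ new rows in the first $j$ steps. This has probability at most $e^{-\tau j/2}$. A union bound over rows proves item 1.

**Step 3: cycles.** For $u\ne u'$, put $\omega(u,u')=n\,\mathbb P(u,u'\in H)$. Then $\omega(u,u')\le np^2$, and by (4) and (6),
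$$\sum_{u'\neq u}\omega(u,u')=\frac{n}{kn_0}\,\mathbb E|H|(|H|-1)\le\frac3{16}.$$
The columns on a cycle are distinct, hence independent. The expected number of cycles through $j\ge2$ rows is thus at most
$$kn_0\,(3/16)^{j-1}np^2\le3D^2(3/16)^{j-1}.$$
The sum over $j$ is bounded. Each surplus edge closes a different cycle with the spanning forest, so Markov's inequality proves item 2.

**Step 4: degrees and counts.** A row's degree is dominated by a $\mathrm{Bin}(n,p)$ variable. It exceeds $\log n$ with probability at most $(eD/\log n)^{\log n}=o(1/n)$, which proves item 3.

The number of fixed entries in a given class is a sum of $n$ independent terms. Its variance is $O(n)$, and its mean is at most $5n/(16k)\le5n_0/32$. Chebyshev's inequality proves item 4. ∎

### D. The Algorithm Rarely Aborts

**Lemma 4.** *Algorithm 1 aborts with probability $o(1)$.*

*Proof.* Condition on the right halves, on the coordinate $v_a$ of every bundle in pile $a$, and on the skeleton. Assume the conclusions of Lemmas 2 and 3. All other left halves remain independent and uniform.

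Consider an ideal version of Step 3 in which a request that its pile cannot meet is served by a fresh bundle. That bundle has the requested coordinate and independent uniform other coordinates. The real and ideal processes agree until such a request occurs.

In the ideal process, induction down a tree shows that each $\varphi(u)$ is uniform on $[P]^r$. For a clean bundle this uses the fact that every corner of a uniform box is uniform. The values in different components are independent, because every request returns coordinates not examined before.

Call the number of class-$a$ rows of $F$ with $\varphi(u)=v$ the *load* of $(a,v)$. It is a sum of independent contributions from the components, each between $0$ and $C\log n$. Its mean is at most $n_0/(2V)=h/2$. By a Chernoff bound, it exceeds $h$ with probability at most $\exp(-h/(6C\log n))$. Since $h\ge2N/k$, all $kV$ loads are at most $h$ with high probability.

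On this event, pile $a$ receives at most $h\log n<N^2$ requests for any one value $v$. Pile $*$ receives at most $n$ requests. By Lemma 2 every request is met, so the real process equals the ideal one. The load bound also makes the extension in Step 4 possible.

Finally, Step 6 requests $(1+o(1))n/k<n_0$ rows from each class with high probability. ∎

### E. The Law of the Output

In the planted case, let $\chi^{(i)}\in\mathcal X$ be the function in (2) for the bundle of column $i$. Define
$$x_u=x'_u\,s(\varphi(u)),\qquad \chi_i=\chi'_i\,\chi^{(i)}. \tag{7}$$
The *correct candidate* is the one with $c_{ui}=s(\varphi(u))\,s(v_{i,a_u})$ on every surplus edge.

**Lemma 5.** *In the planted case, the joint law of the correct candidate and the labels (7) is within $o(1)$ in total variation of the joint law of data and labels in $\mathsf H(r,\delta,D)$.*

*Proof.* On tree edges and free entries, $\varphi(u)=v_{i,a_u}$ by construction. So in the correct candidate, $c_{ui}\,s(v_{i,a_u})=s(\varphi(u))$ for every informative entry. Substituting (2) in (5) gives
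$$Z(u,i)=x_u\,\chi_i(a)\cdot(e_{i,a}e'_{i,a})\,t_{ui},\qquad a=a_u. \tag{8}$$

Condition on the secret, the skeleton, the classes drawn in Step 6, and everything examined in Steps 1 and 3. This determines $\varphi$ and whether the algorithm aborts. If it does not abort, the following three families are conditionally independent.

*The rows of free entries.* A free cell $(i,a)$ belongs to a column with a noisy bundle and contains no fixed entry. Step 3 therefore never examines $v_{i,a}$, and these left halves are independent and uniform. Each value has exactly $h$ preimages in each class. Hence the free entries land in independent uniform rows of their classes. This is the conditional law their rows had before being erased.

*The signs $e_{i,a}e'_{i,a}$.* No equation sign was examined in choosing the bundles. So these signs are independent, and by the choice of $e'_{i,a}$ each equals $-1$ with probability $\pi_{i,a}$.

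*The labels.* Because of the masks, the labels (7) are independent and uniform, even given the first two families.

These conditional laws depend only on the skeleton. By Lemma 4, we may therefore couple the output, with failure probability $o(1)$, to the following experiment. Draw uniform labels. Draw independent informative entries with provisional values from $g_1$. Reverse the sign of each cell with probability $\pi_{i,a}$, and multiply by $S$ as in (8).

By (3), the multipliers of $S$ are again independent with density $g_1$. After the blanks are added, entries are observed independently with probability $p$, and each is $S(u,i)$ times an independent draw from $g$. Step 6 makes the classes independent and uniform. This is $\mathsf H(r,\delta,D)$. ∎

### F. From an Estimator to a Test

Suppose Theorem 1 fails. After possibly replacing $G$ by $-G$, there is $\varepsilon>0$ such that $n^{-2}\,\mathbb E\sum G(u,i)S(u,i)\ge\varepsilon$ for infinitely many $n$. We build a test contradicting Conjecture 1.

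**Step 1: a list of predictors.** For every $n$ with $N(n)=N$, run Algorithm 1 on the first $m$ equations. Compute $G$ on each candidate. For each column $i$ and class $a$, add to a list the function
$$\gamma(v)=\frac1h\sum_{u:\ a_u=a,\ \varphi(u)=v}x'_u\,G(u,i),\qquad v\in[P]^r,$$
where $u$ ranges over the rows kept in Step 6. The list has polynomial size, and $|\gamma|\le1$. In the planted case, (7) gives
$$\langle\gamma,s\rangle:=\frac1V\sum_v\gamma(v)s(v)=\frac1{n_0}\sum_{u:\,a_u=a}x_u\,G(u,i).$$

Take one of the infinitely many $n$ above. Since $|GS|\le1$, Lemma 5 shows that with probability at least $\varepsilon/2-o(1)$ the correct candidate satisfies
$$\sum_i\sum_a\chi_i(a)\sum_{u:\,a_u=a}x_u\,G(u,i)\ge\varepsilon n^2/2 .$$
Some innermost sum then has absolute value at least $\varepsilon n/(2k)\ge\varepsilon n_0/6$. So the list contains a function with $|\langle\gamma,s\rangle|\ge\varepsilon/6$.

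**Step 2: fresh pairs.** From the $m$ reserved equations, we form $N$ disjoint pairs with equal right halves. With high probability the first $\lfloor m/2\rfloor$ equations have at least $m/4$ distinct right halves. Scan the others in order. Until $N$ pairs have been formed, each matches an unpaired equation of the first group with conditional probability at least $m/(8Q^r)$.

Now $m^2/(16Q^r)=VN^{6-4r}/16\ge N^2$ for large $N$. So the scan succeeds with high probability. It examines only right halves.

**Step 3: the test.** For each $\gamma$ in the list, average $zz'\gamma(v)\gamma(v')$ over the $N$ pairs $(v,R,z),(v',R,z')$. Declare "planted" if some average is at least $\varepsilon^2/288$. Declare "null" otherwise, or if there are too few equations or pairs.

Given the list, the secret and the right halves, the terms of each average are independent and lie in $[-1,1]$. Under the null their mean is zero. Hoeffding's inequality and a union bound over the list show that the test declares "planted" with probability $o(1)$.

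In the planted case the two factors $s'(R)$ cancel, so the mean is $(1-2\eta)^2\langle\gamma,s\rangle^2$. For the function found in Step 1 this is at least $\varepsilon^2/144$. By Hoeffding's inequality again, the test declares "planted" with probability at least $\varepsilon/2-o(1)$.

The test runs in polynomial time and has advantage at least $\varepsilon/2-o(1)$ for infinitely many $N$. This contradicts Conjecture 1. ∎

## Appendix B. Proofs of the Upper Bounds

Write $\|W\|_{\infty\to1}$ for the maximum of $y^{\top}Wy'$ over sign vectors $y,y'$. We use Grothendieck's inequality in the following form. If $B(u,i)=\langle\alpha_u,\beta_i\rangle$ with $\|\alpha_u\|_2\le1$ and $\|\beta_i\|_2\le b$, then $|\langle W,B\rangle|\le2b\|W\|_{\infty\to1}$.

### A. Proof of Lemma 1

Condition on $A$. For $B\in\mathcal B$, put $X_B=L(B)-L(A)$. An observed entry contributes $\Delta^2-2\Delta\zeta$ to $X_B$, where $\Delta=B(u,i)-A(u,i)\in[-2,2]$ and $\zeta$ is standard normal. We have
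$$\mathbb Ee^{-(\Delta^2-2\Delta\zeta)/4}=e^{-\Delta^2/8}\le1-\frac{\Delta^2}{16},\qquad \mathbb Ee^{(\Delta^2-2\Delta\zeta)/4}=e^{3\Delta^2/8}\le1+\Delta^2 .$$
Average over the mask and multiply over entries. This gives $\mathbb Ee^{U_B/4}\le1$ for each of the two choices
$$U_B=\tfrac p4\|B-A\|_F^2-X_B,\qquad U_B=X_B-4p\|B-A\|_F^2 .$$
By Jensen's inequality, $\mathbb E\max_BU_B\le4\log|\mathcal B|$ in both cases. Apply the first to $\hat A$ and the second to $B^*$. Since $X_{\hat A}\le X_{B^*}$,
$$\tfrac p4\,\mathbb E\|\hat A-A\|_F^2\le4p\,\mathbb E\|B^*-A\|_F^2+8\log|\mathcal B|.$$
Dividing by $pn^2/4$ completes the proof. ∎

### B. Proof of Proposition 1

Divide the cube into $q^d$ equal subcubes. Let $A_q$ be obtained by moving each feature to the center of its subcube. Its entries are within $1/q$ of those of $A$.

*Statistical bound.* Let $\mathcal B$ consist of the matrices with at most $q^d$ row types and $q^d$ column types, and with entries in $[-1,1]\cap q^{-1}\mathbb Z$. Then $\log|\mathcal B|\le2nd\log q+O(1)$. Rounding $A_q$ gives $B^*\in\mathcal B$ within $2/q$ of $A$ in every entry. By Lemma 1, least squares over $\mathcal B$ has limiting error at most $64/q^2+64d\log q/D$. Take $q=\lceil\sqrt D\rceil$.

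*Polynomial-time bound.* Let $Y(u,i)=Z(u,i)/p$ on observed entries and $0$ elsewhere. For $|t|\le1$, each entry satisfies
$$\mathbb Ee^{tp(Y-A)}\le\exp\big(p\,\mathbb E[e^{tZ}-1-tZ]\big)\le e^{Cpt^2}.$$
Take $t=D^{-1/2}$ and maximize over the $4^n$ pairs of sign vectors. This gives $\mathbb E\|Y-A\|_{\infty\to1}\le Cn^2/\sqrt D$.

Let $\hat A$ minimize $\|Y-B\|_F^2$ over matrices $B(u,i)=\langle\alpha_u,\beta_i\rangle$ with $\|\alpha_u\|_2\le1$ and $\|\beta_i\|_2\le q^{d/2}$. This is a semidefinite program, and solving it to additive error $1$ suffices. The matrix $A_q$ is feasible, with $\alpha_u$ the indicator vector of the row's subcube. Hence
$$\|\hat A-A\|_F^2\le\|A_q-A\|_F^2+2\langle Y-A,\hat A-A_q\rangle+1 .$$
Grothendieck's inequality bounds the limiting error by $q^{-2}+C\sqrt{q^d/D}$. Take $q=\lfloor D^{1/(d+4)}\rfloor$. ∎

### C. Proof of Proposition 2

By discarding observations at random, assume $D=C_0\sqrt k\le k$. Fix a class. With high probability it has $n_a=(1+o(1))n/k$ rows. Let $x$ be their sign vector.

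Let $T$ be the number of columns with exactly two observed entries in this class. With high probability,
$$T=(1+o(1))\,\frac n2\,(D/k)^2e^{-D/k}\ge C_0^2n_a/7 .$$
After a random ordering of its two rows, each such column yields an independent uniform pair $(u,u')$. It also yields the sign of $Z(u,i)Z(u',i)$, whose mean is $\theta^2x_ux_{u'}$.

Add these signs into the corresponding positions of a matrix, and multiply by $n_a(n_a-1)/(T\theta^2)$. The result $W$ has mean $xx^\top-I$. By Hoeffding's inequality and a union bound over $4^{n_a}$ pairs of sign vectors, with high probability
$$\|W-\mathbb EW\|_{\infty\to1}\le\frac{n_a^2}{T\theta^2}\cdot2\sqrt{Tn_a}\le\frac{6n_a^2}{C_0\theta^2}.$$

Let $X$ maximize $\langle W,X\rangle$, to additive error $1$, over positive semidefinite matrices with unit diagonal. Compare with $xx^\top$ and apply Grothendieck's inequality. For large $n$,
$$\langle xx^\top,X\rangle\ge(1-\kappa)n_a^2,\qquad \kappa=25/(C_0\theta^2).$$
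Since $|X_{uu'}|\le1$, the signs of some column of $X$ agree with $x$ or with $-x$ outside a fraction $\kappa$ of the class.

Enumerate the at most $(2n)^k$ ways of choosing one column and one global sign for every class. For each resulting vector of row signs, fit every column label by least squares. Output the matrix with the smallest $L$.

Let $B^*$ be formed from the enumerated sign vector closest to the truth and the true column labels. Then $L(\hat A)\le L(B^*)$ and $\mathbb E\|B^*-A\|_F^2\le(4\kappa+o(1))n^2$. Given the classes, both matrices lie in a fixed set of size at most $(4k)^n$. Lemma 1 gives
$$\limsup_{n\to\infty}\mathrm{MSE}(\hat A)\le64\kappa+\frac{32\log(4k)}{C_0\sqrt k}.$$
This is at most $\varepsilon$ once $C_0$ is large enough in terms of $\delta$ and $\varepsilon$. ∎
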